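\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\paa}{\partial_\alpha}
\newcommand{\pat}{\partial_t}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\title{Turning waves for the inhomogeneous Muskat problem:\\ every bifurcation diagram occurs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask how the turning of a fixed initial graph in the two-phase Muskat problem can depend on time and on the porous medium, whose parameters are its depth and the position and size of a permeability jump. We show that on short time intervals any dependence is possible. Given a compact family of confined media and two disjoint compact sets of pairs (medium, rescaled time), we construct a single analytic graph whose evolution is overturned on the first set and is a graph on the second. The family may also contain unconfined media, with all permeability ratios and finitely many positions of the jump. In particular, every medium has solutions that change stability regime arbitrarily many times. No computer assistance is used.
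\end{abstract}

\section{Introduction}

Two incompressible fluids with equal viscosities and constant densities $\rho^1<\rho^2$ fill a porous medium $\RR\times(-l,l)$ with impervious walls, where $0<l\le\infty$. They are separated by a curve $z(\al,t)=(z_1,z_2)$, with the heavier fluid below, and they move according to
\[
\frac v\kappa=-\nabla p-(0,\rho),\qquad \nabla\cdot v=0,\qquad \pat\rho+v\cdot\nabla\rho=0 .
\]
The permeability $\kappa$ equals $\kappa^1$ above the line $y=-h$ and $\kappa^2$ below it, and the interface lies in the upper layer. We choose units with $\kappa^1(\rho^2-\rho^1)=1$. A \emph{medium} is then a triple
\[
\theta=(l,h,\KK),\qquad 0<h<l\le\infty,\qquad \KK=\frac{\kappa^1-\kappa^2}{\kappa^1+\kappa^2}\in[-1,1],
\]
where the values $\KK=\pm1$ are understood as limits. It is \emph{confined} if $l<\infty$.

The Rayleigh--Taylor function is a positive multiple of $\paa z_1$, so the stability regime is decided by
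\[
m_\theta(t)=\inf_\al\paa z_1(\al,t).
\]
The interface is a graph when $m_\theta(t)>0$, and it is \emph{overturned} when $m_\theta(t)<0$. A passage from the first state to the second is a \emph{turning singularity}: the slope of the graph blows up, although the curve stays analytic.

For the homogeneous plane, turning was discovered by Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez \cite{CCFGL}, and a later loss of smoothness was found in \cite{CCFG}. Graphs with slope less than one never turn \cite{Cam}. Turning in a strip was proved in \cite{CGO}, and turning with a permeability jump, in a restricted range of parameters, in \cite{BCG}. For global results with a jump see \cite{AG,PS}, and for a different singularity caused by a wall see \cite{Z}.

The closest work is that of G\'omez-Serrano and Granero-Belinch\'on \cite{GG}, who compared different media by means of interval arithmetic. They found a curve that turns in a strip and recoils in the plane. For $l=\infty$ and $h=\pi/2$ they found curves that turn for all $\KK$, and curves that turn only on one side of a threshold value of $\KK$. For $l=\pi/2$ and a family of curves depending on $h$, they computed a bifurcation diagram on $(h,\KK)\in[\frac14,\frac54]\times[-1,1]$, in which one $C^1$ curve separates turning from recoil.

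The dependence on time was studied by C\'ordoba, G\'omez-Serrano and Zlato\v s in the homogeneous, unconfined case. They obtained the sequence unstable--stable--unstable in \cite{CGZ1}. In \cite{CGZ2} they obtained stable--unstable--stable, and a solution with four changes of regime, by a computer-assisted argument.

Here we show that the diagram in medium and time together can be prescribed at will, with one initial graph serving for all the media. Thus the turning region may have any number of components and holes, and a change in depth or permeability has no preferred effect on turning. There are two new ingredients. The first is an explicit linear mechanism, near a pair of parallel vertical interfaces, that makes an overturned curve return. The second is a convexity property of confined media: the Green function of one of them is never an average of the Green functions of other media.

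Several ideas are borrowed. The reduction of turning to the sign of $\pat\paa z_1$ at a vertical tangent is from \cite{CCFGL}. Tuning this quantity to zero while $\pat^2\paa z_1>0$ is the strategy of \cite{CGZ2}, and placing building blocks far apart is used in \cite{CGZ1,CGZ2}. The duality step in Section \ref{confined} is the classical construction of peak functions at Choquet boundary points \cite{BdL}.

Section \ref{contour} derives and solves the contour equation. The results are stated in Section \ref{results} and proved in Section \ref{proofs}.

\medskip
\textbf{Notation:} we write $\theta\sim\theta'$ if $\theta=\theta'$, or if both media have $\KK=0$ and the same $l$. Equivalent media are physically identical. The depth $l$ carries the usual topology of $(0,\infty]$. We identify $(z_1,z_2)$ with $z_1+iz_2$, and a prime denotes $\paa$. An initial curve is \emph{flat at infinity} if $z_2$ and $z_1'-1$ decay exponentially in a complex strip around $\RR$. Positive constants $c,C$ may change from line to line.

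\section{The contour equation}\label{contour}

Fix a compact set $\Theta$ of media and a number $0<b\le1$ such that $h\ge8b$ on $\Theta$. Let $\chi$ be the indicator of the heavy fluid and write $v=(-\partial_y\psi,\partial_x\psi)$. Then $-\Delta\psi=\partial_x\chi$ away from the line $y=-h$, both $\psi$ and $\kappa^{-1}\partial_y\psi$ are continuous across this line, and $\psi=0$ on the walls.

At horizontal frequency $k>0$, the homogeneous solutions that satisfy the conditions above and below are, in the upper layer, $e^{-ky}-R_+e^{ky}$ and $e^{ky}-R_-e^{-ky}$, where
\begin{equation}\label{refl}
R_+=e^{-2kl},\qquad R_-=e^{-2kh}\frac{\KK+\xi}{1+\KK\xi},\qquad \xi=e^{-2k(l-h)} .
\end{equation}
For $l=\infty$ we have $R_+=\xi=0$. The Wronskian is $2k(1-R_+R_-)$. Hence the Green function between two points of the upper layer has Fourier transform $(e^{-k|y-y'|}+\Gamma_\theta)/2k$, with
\[
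\Gamma_\theta=-Pe^{k(y+y')}-Qe^{-k(y+y')}-\frac{4R_+R_-}{1-R_+R_-}\sinh ky\,\sinh ky',
\]
\[
P=\frac{R_+(1-R_-)}{1-R_+R_-},\qquad Q=\frac{R_-(1-R_+)}{1-R_+R_-}.
\]
The term $e^{-k|y-y'|}$ produces the Birkhoff--Rott velocity $v^0$ of the plane, and $\Gamma_\theta$ produces a smooth divergence-free field $V_\theta[z]$:
\begin{gather}
v^0_1-iv^0_2=\frac i{2\pi}\,\mathrm{P.V.}\!\int_\RR\frac{z_2'(\beta)\,d\beta}{z(\al)-z(\beta)},\label{BR}\\
V_\theta[z](x,y)=\int_\RR U_\theta\big(x-z_1(\beta),y,z_2(\beta)\big)\,z_1'(\beta)\,d\beta,\notag\\
U_\theta(x,y,\eta)=\frac1{2\pi}\int_0^\eta\!\!\int_0^\infty\big(\partial_y\Gamma_\theta\sin kx,\,-k\Gamma_\theta\cos kx\big)\,dk\,dy'.\notag
\end{gather}
The contour equation is
\begin{equation}\label{eq}
\pat z=v^0[z]+V_\theta[z](z).
\end{equation}
The equations in \cite{BCG,GG} use a different tangential velocity, which only reparametrizes the curve.

\begin{lem}\label{kernel}
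The kernel $U_\theta$ is holomorphic for $|\operatorname{Im}x|<4b$ and $|y|,|\eta|<2b$. It is continuous in $\theta\in\Theta$, and $|U_\theta|\le C|\eta|(1+|x|)^{-2}$.
\end{lem}
\begin{proof}
For $\operatorname{Re}k>0$ we have $|R_\pm|\le e^{-2h\operatorname{Re}k}$. In the sector $|\arg k|\le\pi/4$,
\[
|1-R_+|\le C(1-|R_+|)\le C|1-R_+R_-|,\qquad |1-R_+R_-|\ge c\min(1,|k|).
\]
Since $1-P=(1-R_+)/(1-R_+R_-)$, it follows that $|P|+|Q|\le Ce^{-2h\operatorname{Re}k}$ there. Therefore $|\partial_y\Gamma_\theta|+|k\Gamma_\theta|\le C|k|e^{-7b|k|}$ in the sector. Write the sine and cosine in terms of $e^{\pm ikx}$, and rotate each integral to the ray $\arg k=\pm\pi/4$ on which its exponential decays. This gives the bound. Continuity follows by dominated convergence.
\end{proof}

Let $M\ge1$ and $M\ep\le b$. A curve running from left to right is \emph{$(\ep,M)$-admissible} if $z_1,z_2$ are holomorphic in $|\operatorname{Im}\al|<\ep$ and satisfy there
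\[
|z_1'|+|z_2'|\le M,\qquad \sup|z_2|<b,\qquad |z(\al)-z(\beta)|\ge|\al-\beta|/M .
\]

\begin{lem}\label{CK}
There is $c=c(M,b)>0$ with the following properties.
\begin{itemize}
\item[(a)] For every $(\ep,M)$-admissible datum and every $\theta\in\Theta$, equation \eqref{eq} has a unique solution holomorphic in $|\operatorname{Im}\al|<\ep/2$, $|t|<c\ep$. It obeys the three bounds above with $2M$ and $2b$ in place of $M$ and $b$. For real $\al,t$ we have $|\pat z|\le C\log(2/\ep)$.
\item[(b)] If a sequence of $(\ep,M)$-admissible data converges locally uniformly to another such datum, and the media converge, then the solutions converge locally uniformly.
\end{itemize}
\end{lem}
\begin{proof}
For $\ep/2\le r\le\ep$, let $X_r$ be the space of pairs $\zeta$ holomorphic in $|\operatorname{Im}\al|<r$, with norm $\sup(|\zeta|+|\zeta'|)$. Choose $c_0=c_0(M,b)$ so small that perturbations of the datum with $\|\zeta\|_r<2c_0$ keep the three bounds, with $2M$ and $2b$, for both $z_1\pm iz_2$.

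Let $r'<r$. The principal value in \eqref{BR} is the mean of the integrals over the two lines $\operatorname{Im}\beta=\pm(r+r')/2$. Integrating by parts, or differentiating, gives for $|\operatorname{Im}\al|<r'$
\begin{equation}\label{lines}
v_1^0-iv_2^0=\frac1{4\pi i}\sum_\pm\int\frac{z_2(\beta)z'(\beta)\,d\beta}{(z(\al)-z(\beta))^2},\qquad
\paa(v_1^0-iv_2^0)=\frac{z'(\al)}{4\pi i}\sum_\pm\int\frac{z_2'(\beta)\,d\beta}{(z(\al)-z(\beta))^2}.
\end{equation}
The same formulas hold with $-i$ in place of $i$. Both expressions are at most $C/(r-r')$. Together with Lemma \ref{kernel}, this shows that the right side of \eqref{eq} is a holomorphic map $F$ from the ball of radius $2c_0$ in $X_r$ into $X_{r'}$, bounded by $C/(r-r')$. By Cauchy's inequality it is Lipschitz on the ball of radius $c_0$, with a constant of the same form.

These are the hypotheses of the abstract Cauchy--Kovalevskaya theorem \cite{N}. It gives a unique solution of $\pat\zeta=F(\zeta)$, $\zeta(0)=0$, with $\|\zeta\|_r<c_0$ for $|t|<c(\ep-r)$, and the solution is holomorphic in $t$ because $F$ is holomorphic. The logarithmic bound follows by integrating by parts only where $|\beta-\al|>1$.

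For (b), the solutions form a normal family. By dominated convergence in \eqref{lines} and in $V_\theta$, every limit solves the limiting problem, and so it is unique.
\end{proof}

The velocity is linear in $z_2$, with kernels dominated by integrable functions of $\al-\beta$. The same argument in Hardy spaces therefore propagates the square integrability of $z_2$ on horizontal lines. So, while they are graphs, our solutions with flat data are the classical Sobolev solutions of \cite{BCG,CGO}.

\section{Statement of the results}\label{results}

\begin{defi}
Two sets $\cA\subset\Theta\times(0,1]$ and $\cB\subset\Theta\times[0,1]$ are \emph{compatible} if there are no $(\theta,s)\in\cA$ and $(\theta',s)\in\cB$ with $\theta\sim\theta'$.
\end{defi}

\begin{teo}\label{main}
Let $\Theta$ be a compact set of media, and let $\cA,\cB$ be compact and compatible. Assume one of the following:
\begin{itemize}
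\item[(a)] every medium occurring in $\cA$ is confined;
\item[(b)] $\Theta$ is the union of a compact, possibly empty, set of confined media and finitely many segments $\{(\infty,h_i,\KK):-1\le\KK\le1\}$.
\end{itemize}
Let $b>0$. For every sufficiently small $\tau>0$ there is an analytic graph, flat at infinity and of amplitude less than $b$, with the following property. In every medium $\theta\in\Theta$, the solution with this datum exists and is analytic for $0\le t\le\tau$, and
\[
m_\theta(\tau s)<0\quad\text{for }(\theta,s)\in\cA,\qquad m_\theta(\tau s)>0\quad\text{for }(\theta,s)\in\cB .
\]
The graph may instead be chosen horizontally periodic, with a sufficiently large period.
\end{teo}

The theorem covers the whole parameter ranges considered in \cite{GG}, and also every finite set of media. The choice $\cA=A\times\{1\}$, $\cB=B\times[0,1]$ gives the following.

\begin{coro}\label{diagram}
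Let $\Theta$ be as in \textup{(b)}, and let $A,B\subset\Theta$ be compact, with no medium of $A$ equivalent to one of $B$. There are $\tau>0$ and an analytic graph that develops a turning singularity before time $\tau$ in every medium of $A$, and remains a graph up to time $\tau$ in every medium of $B$.
\end{coro}

For example, some graphs turn in the homogeneous plane and do not turn, over the same time interval, in any homogeneous strip with $1\le l\le10^6$. This is the opposite of the effect found in \cite{GG}. Taking $\cA$ and $\cB$ finite gives the next statement.

\begin{coro}\label{shifts}
Let $\theta_1,\dots,\theta_J$ be pairwise inequivalent media, confined or not, and let $(e_{jk})$ be any $J\times n$ table of signs. There are $\tau>0$ and an analytic graph such that $m_{\theta_j}(k\tau/n)$ has the sign $e_{jk}$ for all $j,k$. In particular, every medium has analytic solutions that pass from the stable regime to the unstable one and back arbitrarily many times.
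\end{coro}

The data in \cite{GG} have a vertical tangent at time zero, and the outcome is read from the sign of $\pat\paa z_1$ there. In that setting a confined medium can be singled out from all the others.

\begin{teo}\label{island}
Let $\theta_0$ be confined, and let $B$ be a compact set of media, none of them equivalent to $\theta_0$. There is an analytic curve, flat at infinity, with $z_1'>0$ except at $\al=0$, where its tangent is vertical, such that
\[
\pat\paa z_1(0,0)<0\quad\text{for $\theta$ near }\theta_0,\qquad \pat\paa z_1(0,0)>0\quad\text{for }\theta\in B .
\]
There is another such curve with both inequalities reversed.
\end{teo}

\begin{rem}
Confinement is necessary in Theorem \ref{island}, because for $l=\infty$ the quantity $\pat\paa z_1(0,0)$ is affine in $\KK$. This is the reason for the single threshold in the unconfined examples of \cite{GG}. By Theorem \ref{main}(b), the restriction disappears over a short positive time.
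\end{rem}

\begin{rem}
Compatibility is clearly necessary in Theorem \ref{main}. We have not removed the remaining hypothesis: when turning is prescribed in an unconfined medium, we do not treat families with a continuum of jump positions at $l=\infty$, or with finite depths tending to infinity. As in \cite{GG,CGZ1,CGZ2}, the results are local in time, and nothing is claimed for $t>\tau$.
\end{rem}

\section{Proof of the Theorems}\label{proofs}

We first build a profile with a vertical tangent at which $\paa z_1$ has a nondegenerate minimum in both $\al$ and $t$. We insert a very small copy of it into a larger wave. The larger wave produces a shear at the profile that depends on the medium, and we design it so that overturning occurs only near one prescribed pair $(\theta_0,s_0)$. Finally we place finitely many of these curves far apart.

We may decrease $b$ so that it is as in Section \ref{contour}, and we may assume that $\cB\supset\Theta\times\{0\}$.

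\begin{defi}
A pair $(\theta_0,s_0)\in\cA$ is \emph{reachable} if there are a constant $M$ and a neighbourhood $O$ of the pair in $\Theta\times[0,1]$ with the following property. For every small $\tau$, some $(\tau^{2/3},M)$-admissible curve, flat at infinity, satisfies $m_\theta(\tau s)<0$ on $O$ and $m_\theta(\tau s)>0$ on $\cB$.
\end{defi}

\subsection{The homogeneous case}

In the homogeneous plane, the tangent vector $w=\paa z$ solves $\pat w=\FF(w)$, where $\FF=\paa v^0$ is given by \eqref{lines}. If $z_1'(0)=z_1''(0)=0$, we write
\[
\paa z_1(\al,t)=Dt+q(\al,t)+O(|\al|^3+|t|^3),
\]
with $q$ a quadratic form. The following lemma is a counterpart of the computer-assisted Lemma 2.1 of \cite{CGZ2}.

\begin{lem}\label{profile}
There are entire curves $Z^a$, flat at infinity and affine in $a\in[-1,1]$, such that
\[
\paa Z^a_1(0)=0,\qquad \paa Z_1^a(\al)\ge c\min(\al^2,1),\qquad \paa Z^a_2(0)>0 .
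\]
The number $D^a$ has the sign of $a$, and the form $q^a$ is positive definite.
\end{lem}
\begin{proof}
\emph{Step 1: $D$ and $q$ depend continuously on the curve.} Write $v=v^0$, $\bar v=v_1-iv_2$ and $\Delta z=z(\al)-z(\beta)$. Then $D$ and $q$ are determined by $z_1'''(0)$ and the finite-part integrals
\begin{align*}
\paa\bar v&=\frac{z'(\al)}{2\pi i}\,\mathrm{f.p.}\!\int\frac{z_2'(\beta)}{(\Delta z)^2}\,d\beta,\\
\pat\paa\bar v&=\frac1{2\pi i}\,\mathrm{f.p.}\!\int\Big(\frac{v'(\al)z_2'(\beta)+z'(\al)v_2'(\beta)}{(\Delta z)^2}-\frac{2z'(\al)z_2'(\beta)\Delta v}{(\Delta z)^3}\Big)d\beta .
\end{align*}
We use these formulas to define $D$ and $q$ for smooth curves, and for pairs of disjoint curves.

Consider a family of such curves with uniform bounds on $1/|z'|$ and on each derivative of $z$. Assume also that points at distance $d\le c$ are joined by an arc of length at most $Cd$, and that the length inside any disc of radius $R$ is at most $CR$. By the first formula, $v'$ and its derivatives are bounded. By \eqref{BR}, $|\Delta v|\le C\log(2+|\Delta z|)$, and hence $|\Delta v|\le C|\Delta z|$.

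It follows that all the integrands are $O(|\Delta z|^{-2})$ away from the diagonal, and the part of the curve at distance greater than $R$ contributes $O(1/R)$. The same is true of the integral for $\Delta v$ when $\al,\beta$ are fixed. So, within such a family, $D$ and $q$ are continuous under smooth convergence on bounded subsets of the plane.

\emph{Step 2: two vertical lines.} Let the heavy fluid occupy
\[
\nu\eta_0(y)<x<1+\nu\eta_1(y),
\]
where $\nu>0$ is small and the functions $u_j=\eta_j'$ are smooth with compact support. The left line is traversed upwards and the right line downwards. For $\nu=0$, both lines have velocity $(0,-\frac12)$.

Expand \eqref{BR} to first order in $\nu$. The action of each line on itself is vertical. The action of the right line on the left one adds to $\bar v$ the term
\[
\frac\nu{2\pi i}\int_\RR\frac{\eta_1(\al-s)}{(1-is)^2}\,ds,
\]
whose real part is $-\frac\nu2(\Pi_1*\eta_1)'$. Here $\Pi_j(s)=j/(\pi(j^2+s^2))$ is the Poisson kernel. The action of the left line on the right one is computed in the same way. Vertical displacements only reparametrize the lines, so the linearized equations are
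\[
\pat\eta_0=-\tfrac12(\Pi_1*\eta_1)',\qquad \pat\eta_1=-\tfrac12(\Pi_1*\eta_0)'.
\]
Suppose that $u_0(0)=u_0'(0)=0$. Since $\Pi_1*\Pi_1=\Pi_2$, at the point $y=0$ of the left line we obtain
\begin{align*}
D/\nu&=-\tfrac12(\Pi_1*u_1)'(0)+O(\nu),\\
q/\nu&=\tfrac12u_0''(0)\al^2-\tfrac12(\Pi_1*u_1)''(0)\,\al t+\tfrac18(\Pi_2*u_0)''(0)\,t^2+O(\nu).
\end{align*}

The kernel $\Pi_2$ is strictly convex for $|s|>2$. We can therefore choose $u_0\ge0$ with $u_0(0)=0$, $u_0''(0)>0$ and $(\Pi_2*u_0)''(0)>0$, by putting most of its mass in that region. Take an even bump $\phi\ge0$ supported in $[-1,1]$, and put
\[
u_1(y)=-\gamma\big[(1+a)\phi(y-2)+(1-a)\phi(y+2)\big]\le0 .
\]
Then $-(\Pi_1*u_1)'(0)$ is a positive multiple of $a$. Fix $\gamma>0$ small, and then $\nu$ small. We obtain
\begin{equation}\label{open}
D<0\ \text{ at }a=-1,\qquad D>0\ \text{ at }a=1,\qquad q\text{ positive definite for }|a|\le1 .
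\end{equation}

\emph{Step 3: closing the column.} Keep the two lines for $|y|\le H$. Join their upper ends by a smooth cap, and bend their lower ends outwards into horizontal half-lines at a common height. We use shapes independent of $H$ and $a$, along which $z_1'\ge0$. By Step 1, \eqref{open} persists for some large $H$. After a vertical translation we have a smooth curve, affine in $a$, with $z_1'\ge0$ everywhere and with $z_2$ and $z_1'-1$ compactly supported.

\emph{Step 4: analytic approximation.} Write $z_1'=(1-e^{-\al^2})g$, with $g\ge0$ smooth. Replace $g$ and $z_2$ by their convolutions with a narrow Gaussian. The new curve is entire and flat at infinity, and the new $g$ is bounded below by a positive constant. By Step 1, \eqref{open} persists.

Finally, $D$ is real-analytic in $a$, so it has an isolated zero at which it changes from negative to positive. We restrict $a$ to a small interval centred at this zero and rescale it.
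\end{proof}

\subsection{Inserting the profile into a larger wave}

Let $\mathcal G$ be the space of real entire functions $f$ that decay exponentially in every strip and satisfy $f(0)=f'(0)=0$. For $f\in\mathcal G$ with $|f|\le3b/4$ on $\RR$, and for $0\le m_0\le\frac12$, consider the datum
\begin{equation}\label{datum}
z(\al)=\Big((1-m_0)\,\ep Z_1^a(\al/\ep)+m_0\al,\ \ \ep Z_2^a(\al/\ep)+f(\al)\Big).
\end{equation}
It is flat at infinity, and $\min z_1'=z_1'(0)=m_0$. The rescaled tangent vector $w(\al,t)=(\paa z)(\ep\al,\ep t)$ of the solution satisfies
\begin{equation}\label{rescaled}
\pat w=\FF(w)+\ep\,\sM w,
\end{equation}
where $\sM$ is the Jacobian matrix of $V_\theta[z]$ evaluated on the curve. We write
\[
w_1=m_0+D_\theta t+q_\theta(\al,t)+O(|\al|^3+|t|^3),\qquad D_\theta=D_*+\ep(\sM w)_1(0,0).
\]
The number $D_*=\FF_1(w)(0,0)$ does not depend on $\theta$.

For a kernel $K(x,y)$ put
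\[
I_f(K)=\int_\RR\int_0^{f(x)}K(x,y)\,dy\,dx .
\]
By the formula for $U_\theta$, the shear $\partial_yV_{\theta,1}(0,0)$ created by the graph of $f$ is $I_f(W_\theta)$, where
\begin{equation}\label{W}
W_\theta(x,y)=\frac1{2\pi}\int_0^\infty k^2\big(Pe^{ky}+Qe^{-ky}\big)\sin kx\,dk .
\end{equation}

\begin{lem}\label{insert}
The following hold for small $\ep$, uniformly in $a$, in $\theta\in\Theta$, and in $f$ ranging over a compact subset of a finite-dimensional subspace of $\mathcal G$.
\begin{itemize}
\item[(a)] The curve \eqref{datum} is $(r\ep,M)$-admissible, with $r,M$ independent of $\ep$ and $m_0$.
\item[(b)] As $\ep,m_0\to0$,
\[
D_*\to D^a,\qquad (\sM w)_1(0,0)\to\paa Z_2^a(0)\,I_f(W_\theta),\qquad q_\theta\to q^a .
\]
\item[(c)] If $m_0=O(\vartheta^2)$ and $D_\theta=O(\vartheta)$ as $\vartheta\to0^+$, then for $0\le s\le1$
\[
m_\theta(\ep\vartheta s)=m_0+D_\theta\vartheta s+\vartheta^2\min_\al q_\theta(\al,s)+O(\vartheta^3).
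\]
\end{itemize}
\end{lem}
\begin{proof}
(a) For some fixed $r_0>0$ we have $z_2'\ge c$ on $|\al|\le r_0\ep$ and $z_1'\ge c$ on $|\al|\ge r_0\ep/2$. Since $z_1'\ge0$ everywhere, this gives the arc-chord bound on $\RR$. The bound extends to a strip of width $r\ep$ because $|z''|\le C/\ep$. The other bounds are clear. By Lemma \ref{CK}, $w$ is holomorphic and bounded on a domain independent of $\ep$, so the Taylor remainder above is uniform.

(b) At $t=0$, $w$ tends to $\paa Z^a$ boundedly and locally uniformly in a strip. By dominated convergence in \eqref{lines}, the same holds in smaller strips for $\FF(w)$ and for $\FF'(w)[\FF(w)]$, with the corresponding limits.

In the original variables, $z\to(\al,f(\al))$ uniformly, and $z'\to(1,f')$ boundedly for $\al\ne0$. Hence $\sM$ is bounded and tends, locally uniformly in the rescaled variable, to the Jacobian $\sM^0$ at the origin of the field of the graph of $f$. This proves the first two limits.

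If the curve moves with velocity $\zeta$, an integration by parts shows that the Jacobian of $V_\theta[z]$ at the point $z(0)$ changes at the rate
\begin{equation}\label{N}
\sN[\zeta]=(\zeta(0)\cdot\nabla)\nabla V_\theta+\int_\RR\nabla_{x,y}\partial_\eta U_\theta\;(z_1'\zeta_2-z_2'\zeta_1)\,d\beta .
\end{equation}
Thus $|\sN[\zeta]|\le C\sup|\zeta|$, and in the rescaled time $\pat\sM=\ep\sN[\pat z]=O(\ep\log(1/\ep))$. Differentiating \eqref{rescaled} once in $\al$ and once in $t$ now gives $q_\theta\to q^a$.

(c) We have $w_1(\al,0)\ge c\min(\al^2,1)$ and $|\pat w_1|\le|D_\theta|+C\min(|\al|+t,1)$. For $0\le t\le\vartheta$ it follows that
\[
w_1(\al,t)\ge c\min(\al^2,1)-C\vartheta\min(|\al|,1)-C\vartheta^2,\qquad w_1(0,t)=O(\vartheta^2).
\]
So the minimum is attained where $\al=O(\vartheta)$, and Taylor's formula gives the claim.
\end{proof}

To design $f$ we use thin spikes. Call a \emph{source} any functional of the form
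\[
\varrho(K)=\sum_{j=1}^Nc_j\int_0^{y_j}K(x_j,y)\,dy,\qquad c_j,x_j\in\RR,\quad |y_j|\le b/2 .
\]
Sources form a vector space. A continuous kernel annihilated by all of them vanishes for $|y|\le b/2$.

\begin{lem}\label{spikes}
For every source $\varrho$ and small $\delta>0$ there is $f_\delta\in\mathcal G$ with $|f_\delta|\le b/2$ and $\|f_\delta\|_{L^1}\le C\delta$ such that $\delta^{-1}I_{f_\delta}(K)\to\varrho(K)$ as $\delta\to0$. The convergence is uniform over kernels that are odd in $x$ and bounded in $C^1(\RR\times[-b,b])$.
\end{lem}
\begin{proof}
By oddness we may assume that $c_j>0$. Choose disjoint intervals of lengths $\delta c_j$ within distance $O(\delta)$ of the points $x_j$. The step function equal to $y_j$ on the $j$-th interval, and zero elsewhere, has the required limit. Convolve it with a narrow Gaussian and multiply by $1-e^{-Lx^2}$ with $L$ large. This gives an element of $\mathcal G$, with an error $o(\delta)$ in $L^1$.
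\end{proof}

\subsection{The inhomogeneous, confined case}\label{confined}

The next lemma is the convexity property mentioned in the introduction. In the expansion of the Green function, the jump contributes a reflection of size $\KK$. The bottom wall, seen through the jump, contributes one of size $1-\KK^2$, and this is a strictly concave function of $\KK$.

\begin{lem}\label{extreme}
Let $\theta_0=(l_0,h_0,\KK_0)\in\Theta$ be confined. Let $\mu$ be a probability measure on $\Theta$ such that $\int W_\theta\,d\mu=W_{\theta_0}$ for $|y|\le b/2$. Then $\theta\sim\theta_0$ for $\mu$-almost every $\theta$.
\end{lem}
\begin{proof}
Invert the sine transform in \eqref{W} and separate $e^{ky}$ from $e^{-ky}$. For all $k>0$ we get
\[
\int P\,d\mu=P_{\theta_0},\qquad \int Q\,d\mu=Q_{\theta_0}.
\]
As $k\to\infty$, $P=e^{-2kl}(1+o(1))$ uniformly on $\Theta$. Hence $\int e^{-2k(l-l_0)}d\mu\to1$. This forces first $\mu(l<l_0)=0$ and then $\mu(l=l_0)=1$.

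The factor $1-R_+$ in $Q$ is now constant, so the average of $R_-/(1-R_+R_-)$ equals its value at $\theta_0$. This identity extends analytically to $\operatorname{Re}k>0$. By \eqref{refl}, uniformly on the compact set $\Theta\cap\{l=l_0\}$,
\[
\frac{R_-}{1-R_+R_-}=\KK e^{-2kh}+(1-\KK^2)e^{-2kl_0}+O\big(e^{-(2l_0+c)\operatorname{Re}k}\big),\qquad\operatorname{Re}k\ge1 .
\]
Consider the signed measure on $[0,l_0]$ given by
\[
\varsigma=\int\big[\KK\delta_h+(1-\KK^2)\delta_{l_0}\big]\,d(\mu-\delta_{\theta_0}).
\]
The entire function $\int e^{2k(l_0-x)}d\varsigma(x)$ is bounded for $\operatorname{Re}k\le1$, and it is $O(e^{-c\operatorname{Re}k})$ for $\operatorname{Re}k\ge1$. By Liouville's theorem it vanishes, so $\varsigma=0$. The masses of $\varsigma$ at $h_0$ and at $l_0$ give
\[
\int_{\{h=h_0\}}\KK\,d\mu=\KK_0,\qquad \int\KK^2\,d\mu=\KK_0^2 .
\]
If $\KK_0=0$, then $\KK=0$ almost everywhere. Otherwise equality holds in the Cauchy--Schwarz inequality for the functions $\KK$ and $\mathbf 1_{\{h=h_0\}}$, and it follows that $h=h_0$ and $\KK=\KK_0$ almost everywhere.
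\end{proof}

\begin{lem}\label{peak}
Let $\theta_0\in\Theta$ be confined, and let $\varphi\in C(\Theta)$ vanish on the media equivalent to $\theta_0$. For every $\eta>0$ there are $f\in\mathcal G$ with $|f|\le b/2$, a number $\delta>0$ and a number $\sigma_0$ such that $\sigma(\theta)=\sigma_0+\delta^{-1}I_f(W_\theta)$ satisfies
\[
\sigma\ge\varphi-\eta\ \text{ on }\Theta,\qquad\sigma(\theta_0)<\eta .
\]
\end{lem}
\begin{proof}
Let $Y\subset C(\Theta)$ be the space of functions $\sigma_0+\varrho(W_\theta)$, where $\varrho$ is a source and $\sigma_0$ is a constant. The functional
\[
\mathfrak p(\phi)=\inf\{\sigma(\theta_0):\sigma\in Y,\ \sigma\ge\phi\}
\]
is sublinear on $C(\Theta)$. By the Hahn--Banach theorem there is a linear functional $\mu\le\mathfrak p$ with $\mu(\varphi)=\mathfrak p(\varphi)$. It is positive, and on $Y$ it agrees with evaluation at $\theta_0$. So it is a probability measure as in Lemma \ref{extreme}, and $\mathfrak p(\varphi)=0$. Lemma \ref{spikes} finishes the proof.
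\end{proof}

\begin{prop}\label{propconf}
Every $(\theta_0,s_0)\in\cA$ with $\theta_0$ confined is reachable.
\end{prop}
\begin{proof}
Write $\min_\al q^0(\al,s)=Es^2$, where $q^0$ is the form of Lemma \ref{profile} at $a=0$. Then $E>0$. Choose a continuous $\varphi\ge0$ that vanishes exactly on the media equivalent to $\theta_0$. By compatibility, and because $s_0>0$,
\[
4\eta:=\min_{\cB}\big[E(s-s_0)^2+s\varphi(\theta)\big]>0 .
\]
Take $f,\delta,\sigma_0,\sigma$ from Lemma \ref{peak} and put
\[
\Phi(\theta,s)=E(s-s_0)^2-2\eta+s\,\sigma(\theta).
\]
Then $\Phi\ge\eta$ on $\cB$, and $\Phi<-\eta$ in a neighbourhood $O$ of $(\theta_0,s_0)$.

Use the datum \eqref{datum} with
\[
\vartheta=\ep\,\delta\,\paa Z_2^0(0),\qquad m_0=\vartheta^2(Es_0^2-2\eta).
\]
Here $m_0>0$, because $\cB\supset\Theta\times\{0\}$ gives $4\eta\le Es_0^2$. By Lemma \ref{insert}(b) and the intermediate value theorem, for small $\ep$ we can choose $a$ so that
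\[
D_*=\vartheta(\sigma_0-2Es_0).
\]
Since $D^a$ vanishes only at $a=0$, this $a$ tends to $0$ with $\ep$. Therefore $D_\theta/\vartheta\to\sigma(\theta)-2Es_0$. With $\tau=\ep\vartheta$, Lemma \ref{insert}(c) gives
\[
\vartheta^{-2}m_\theta(\tau s)\longrightarrow\Phi(\theta,s)\qquad\text{uniformly on }\Theta\times[0,1].
\]
The time $\tau$ is a fixed multiple of $\ep^2$. It therefore takes all small values, and $\tau^{2/3}\le r\ep$ for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{island}]
Take $\Theta=B\cup\{\theta_0\}$. Lemma \ref{peak} gives $f$ and a number $S$ such that
\[
I_f(W_{\theta_0})<S<\min_BI_f(W_\theta).
\]
Use \eqref{datum} with $m_0=0$, and choose $a$ so that $D_*=-\ep S\,\paa Z^0_2(0)$. As above, $a\to0$, and
\[
D_\theta/\ep\to\paa Z_2^0(0)\big(I_f(W_\theta)-S\big)
\]
uniformly. For small $\ep$ this gives the required signs at $\theta_0$ and on $B$. The sign near $\theta_0$ follows by continuity. Replacing $f(x)$ by $f(-x)$ and $S$ by $-S$ reverses the signs.
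\end{proof}

\subsection{The inhomogeneous, unconfined case}

Assume hypothesis (b). Let $\Theta_c$ be the confined part of $\Theta$, and let $h_1,\dots,h_n$ be the distinct positions of the jump in the unconfined part. For $\theta=(\infty,h_i,\KK)$ we have $V_\theta=\KK V^i$ and $W_\theta=\KK W^i$, where
\[
W^i(x,y)=\frac1{2\pi}\int_0^\infty k^2e^{-k(2h_i+y)}\sin kx\,dk .
\]
Lemma \ref{extreme} is false for these media. We use instead the term in $\KK^2t^2$, which will be governed by the kernel
\[
\widetilde W^i(x,y)=\frac1{4\pi}\int_0^\infty k^3e^{-k(4h_i+y)}\sin kx\,dk .
\]

\begin{lem}\label{family}
For all small $\delta>0$ there is a family $f_\lambda\in\mathcal G$, affine in $\lambda\in[-1,1]^n$, with $|f_\lambda|\le3b/4$ and $\|f_\lambda\|_{L^1}\le C\delta$, such that
\[
|I_{f_\lambda}(W^i)-\delta\lambda_i|\le\delta/2,\qquad I_{f_\lambda}(\widetilde W^i)\ge\delta,\qquad I_{f_\lambda}(W_\theta)\ge\delta\quad(\theta\in\Theta_c).
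\]
\end{lem}
\begin{proof}
We claim that some source $\varrho$ annihilates every $W^i$ and is positive on every $\widetilde W^i$ and on every $W_\theta$ with $\theta\in\Theta_c$. If not, the Hahn--Banach theorem in $C(\Theta_c\sqcup\{1,\dots,n\})$ gives a measure $\mu\ge0$ on $\Theta_c$ and numbers $t_i\ge0$, not all zero, together with real numbers $s_i$, such that
\[
\int W_\theta\,d\mu+\sum t_i\widetilde W^i=\sum s_iW^i .
\]
The coefficient of $e^{ky}$ gives $\int P\,d\mu=0$. Since $P>0$ in confined media, $\mu=0$. Then $\frac k2\sum t_ie^{-4kh_i}=\sum s_ie^{-2kh_i}$ for all $k>0$, which forces every $t_i=0$. This proves the claim.

The functions $W^i(\cdot,0)$ are linearly independent. So there are $g_j\in\mathcal G$, of the form $x^2e^{-x^2}$ times a polynomial, with $\int g_jW^i(x,0)\,dx=\delta_{ij}$. Take $f_\delta$ from Lemma \ref{spikes} and put $f_\lambda=f_\delta+\delta\sum\lambda_jg_j$. For the kernels in question,
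\[
\delta^{-1}I_{f_\lambda}(K)\to\varrho(K)+\sum\lambda_j\int g_jK(x,0)\,dx .
\]
It remains to replace $\varrho$ by a large multiple of itself.
\end{proof}

\begin{prop}\label{propunconf}
Under hypothesis \textup{(b)}, every $(\theta_0,s_0)\in\cA$ with $\theta_0$ unconfined is reachable.
\end{prop}
\begin{proof}
Say $\theta_0=(\infty,h_1,\KK_0)$. We use \eqref{datum} with $f=f_\lambda$. We fix $\delta$ first and $\ep$ second, and then let $\tau\to0$.

\emph{Step 1: a positive definite form in three variables.} Let $\theta=(\infty,h_i,\KK)$, and let $\sM,\sN$ now be computed from $V^i$. Equation \eqref{rescaled} reads $\pat w=\FF+\ep\KK\sM w$. At $\al=t=0$ it gives
\[
\pat^2w=\FF'[\FF]+\ep\KK\big(\FF'[\sM w]+\sM\FF+\ep\sN[v^0]w\big)+\ep^2\KK^2\big(\sM^2+\sN[V^i(z)]\big)w .
\]
With $\omega=\ep\KK t$ we can therefore write
\[
w_1=m_0+D_*t+D_i\omega+q_i(\al,t,\omega)+O(|\al|^3+|t|^3).
\]
Here $D_i=(\sM w)_1(0,0)$, and $q_i$ is a quadratic form independent of $\KK$.

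Set $m_0=0$ and let $\ep\to0$, arguing as in Lemma \ref{insert}(b). The restriction $q_i(\al,t,0)$ tends to $q^a$, and $\ep\sN[v^0]\to0$. The coefficients of $\al\omega$ and $t\omega$ tend to linear functions of $\sM^0$ that depend only on $Z^a$. These limits are $O(\delta)$, because the field $V=V^i$ of the graph of $f$ and its derivatives are $O(\|f\|_{L^1})$ by Lemma \ref{kernel}.

By \eqref{N}, the coefficient of $\omega^2$ tends to
\[
\tfrac12\paa Z_2^a(0)\int_\RR W^i(x,f(x))\,(V_2-f'V_1)(x,f(x))\,dx+O(\delta^2).
\]
Since $V$ is divergence-free, the integral equals
\[
\int_\RR W^i(x,0)V_2(x,0)\,dx+I_f(V\cdot\nabla W^i),
\]
and the last term is $O(\delta^2)$. Moreover,
\[
V_2(x,0)=\frac1{2\pi}\int_\RR\int_0^{f(x')}\!\!\int_0^\infty ke^{-k(2h_i+y')}\cos k(x-x')\,dk\,dy'\,dx' .
\]
Multiplying the Fourier symbols shows that $\int W^i(x,0)V_2(x,0)\,dx=I_f(\widetilde W^i)\ge\delta$.

So in the limit the coefficient of $\omega^2$ is at least $c\delta-C\delta^2$, while the cross terms are $O(\delta)$. For small $\delta$ the limiting form is positive definite. Fix such a $\delta$. By Lemmas \ref{insert}(b) and \ref{family}, we can then fix $\ep$ so that the following hold for $m_0=0$ and $(a,\lambda)\in[-1,1]^{n+1}$:
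\begin{itemize}
\item[(i)] every $q_i$ is positive definite;
\item[(ii)] $\pm D_*>0$ on the face $a=\pm1$, and $\pm D_i>0$ on the face $\lambda_i=\pm1$;
\item[(iii)] $D_\theta-D_*\ge c>0$ for $\theta\in\Theta_c$.
\end{itemize}

\emph{Step 2: the target.} Put $\bar q_i(s,\omega)=\min_\al q_i(\al,s,\omega)$. These forms are positive definite and depend continuously on $(a,\lambda)$, and $\bar q_i(s,0)$ does not depend on $i$. We choose the coefficients of
\[
\Phi_i(s,\omega)=\hat m+d_0s+d_i\omega+\bar q_i(s,\omega)
\]
as continuous functions of $(a,\lambda)$. First, for a small $\eta>0$, we define $\hat m,d_0,d_1$ by
\[
\Phi_1(s,\omega)=\bar q_1(s-s_0,\ \omega-\ep\KK_0s_0)-\eta .
\]
Let $s_*$ minimize $\Phi_1(\cdot,0)$. For $i\ge2$ we choose $d_i$ so that $\partial_\omega\Phi_i(s_*,0)=0$, that is,
\[
\Phi_i(s,\omega)=\Phi_1(s_*,0)+\bar q_i(s-s_*,\omega).
\]

If $\KK_0\ne0$ and $\eta$ is small, then $\Phi_i>0$ everywhere for $i\ge2$. If $\KK_0=0$, then $\Phi_i=\bar q_i(s-s_0,\omega)-\eta$ for every $i$. In both cases, compatibility lets us fix $\eta$ so that, uniformly in $(a,\lambda)$:
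\begin{itemize}
\item $\hat m>0$;
\item $\Phi_i(s,\ep\KK s)\ge\eta$ at every point $((\infty,h_i,\KK),s)$ of $\cB$;
\item $\Phi_1(s,\ep\KK s)\le-\eta/2$ in a neighbourhood $O$ of $(\theta_0,s_0)$.
\end{itemize}

\emph{Step 3: tuning.} Let $\vartheta=\tau/\ep$ and $m_0=\vartheta^2\hat m$. By (ii) and the Poincar\'e--Miranda theorem, for small $\tau$ there is $(a,\lambda)\in[-1,1]^{n+1}$ with
\[
D_*=\vartheta d_0,\qquad D_i=\vartheta d_i\quad(1\le i\le n).
\]
For the unconfined media, Lemma \ref{insert}(c) now gives, uniformly,
\[
\vartheta^{-2}m_\theta(\tau s)=\Phi_i(s,\ep\KK s)+o(1).
\]
For $\theta\in\Theta_c$, (iii) shows that $\pat w_1>0$ in a fixed neighbourhood of $(\al,t)=(0,0)$. Since $w_1(\al,0)\ge m_0+c\min(\al^2,1)$, we get $m_\theta(\tau s)>0$ for $0\le s\le1$ and small $\tau$. Finally, $\ep$ is fixed, so the curve is $(\tau^{2/3},M)$-admissible for small $\tau$.
\end{proof}

\subsection{Gluing}

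\begin{proof}[Proof of Theorem \ref{main}]
If $\cA$ is empty, take the horizontal line. Otherwise, every point of $\cA$ is reachable by Propositions \ref{propconf} and \ref{propunconf}. Cover $\cA$ by finitely many of the corresponding neighbourhoods $O_1,\dots,O_J$, and let $M$ be the largest of their constants.

Take $\tau$ so small that the corresponding curves $z^1,\dots,z^J$ exist, and that Lemma \ref{CK} solves the equation beyond time $\tau$ for every $(\tau^{2/3},2M)$-admissible datum. This is possible because $\tau/\tau^{2/3}\to0$. For large $L$ define a curve $z^L$, up to horizontal translation, by
\[
\paa z_1^L(\al)=1+\sum_j(\paa z_1^j-1)(\al-jL),\qquad z_2^L(\al)=\sum_jz_2^j(\al-jL).
\]
In the flat case the sums run over $1\le j\le J$. In the periodic case they run over all integers, with $z^{j+J}=z^j$.

For large $L$ this curve is $(\tau^{2/3},2M)$-admissible. Indeed, on intervals of any fixed length it is $C^1$-close to a translate of one of the $z^j$. On long intervals the arc-chord bound follows from
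\[
|z^L(\al)-z^L(\beta)-(\al-\beta)|\le C(1+|\al-\beta|/L).
\]

Suppose that the conclusion fails on $\cB$ along a sequence $L_n\to\infty$. Then there are $(\theta_n,s_n)\in\cB$ and points $\al_n$ at which $\paa z_1^{L_n}(\al_n,\tau s_n)\le1/n$ in the medium $\theta_n$. Recentre the data at $\al_n$ and translate them horizontally. A subsequence converges locally uniformly to a translate of some $z^j$, or to the horizontal line, while $(\theta_n,s_n)$ converges in $\cB$. By Lemma \ref{CK}(b), the limiting solution has $m_\theta(\tau s)\le0$ at a point of $\cB$. This is impossible.

Suppose instead that the conclusion fails at points $(\theta_n,s_n)\in\cA$, with $L_n\to\infty$. We may assume that they converge to some $(\theta,s)\in\cA\cap O_j$. The solution with datum $z^j$ in the medium $\theta$ has $\paa z_1(\al,\tau s)<0$ at some $\al$. By Lemma \ref{CK}(b), $\paa z_1^{L_n}(\al+jL_n,\tau s_n)<0$ in the medium $\theta_n$ for large $n$, which is again a contradiction.

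So $z^L$ has the required properties for all large $L$. It is a graph because $\cB\supset\Theta\times\{0\}$.
\end{proof}

\end{document}
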